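\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\ot}{\otimes}
\newcommand{\ol}{\overline}
\newcommand{\La}{\Lambda}
\newcommand{\Ga}{\Gamma}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\nn}{\mathfrak{n}}
\newcommand{\TT}{\mathcal{T}}

\title[Twist and Nakayama automorphism]{On the twist and the Nakayama automorphism of a twisted periodic algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a twisted periodic algebra over the complex numbers whose twist and Nakayama automorphism generate a free abelian group of rank two modulo inner automorphisms. This algebra is neither periodic nor stably fractionally Calabi-Yau, and it yields a Hom-finite algebraic triangulated category which has a $2\Z$-cluster tilting object and is not fractionally Calabi-Yau.
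\end{abstract}

\maketitle

\section*{Introduction}

Let $\Ga$ be a connected finite dimensional algebra over an algebraically closed field, and suppose that its simple modules are periodic. Green, Snashall and Solberg \cite{GSS} showed that $\Ga$ is then self-injective and twisted periodic: some syzygy of the bimodule $\Ga$ is obtained from $\Ga$ by twisting one action by an automorphism $\sigma$. Thus $\Ga$ has two distinguished outer automorphisms, the twist $\sigma$ and the Nakayama automorphism $\nu$.

In the familiar families of examples there is a relation $\sigma^j\nu^p=1$ with $(j,p)\neq(0,0)$. Such a relation says that $\Ga$ is periodic if $p=0$, and stably fractionally Calabi-Yau if $p\neq 0$. Self-injective algebras of finite representation type are periodic \cite{Dugas}. Self-injective higher preprojective algebras are stably Calabi-Yau \cite{AO}, although it is not known whether they are all periodic. The periodicity conjecture of Erdmann and Skowro\'nski \cite{ES} predicted that $\sigma$ always has finite order, and Enomoto \cite{Enomoto} has recently disproved it. It remains to ask whether $\sigma$ and $\nu$ must satisfy any relation at all. We do not know a printed statement of this question. By the correspondence of Jasso and Muro \cite{JM}, it is a counterpart, for triangulated categories with a $d\Z$-cluster tilting object, of the question of Herschend and Iyama \cite{HI1} whether $d$-representation-finite algebras are fractionally Calabi-Yau.

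This paper shows that there need not be a relation (Theorem \ref{Main} and Corollary \ref{Triang}). We start from a graded symmetric periodic algebra and deform its product by the cup product of a derivation $\xi$ with the Euler derivation. Lifting $\xi$ to the periodic resolution, we compute $\sigma$ and $\nu$ for the deformed algebra. The homogeneous components of $\xi$ enter $\sigma$ with one and the same coefficient, while their coefficients in $\nu$ depend on their degrees. It is therefore enough to find suitable derivations in two different degrees. We find them on a skew group algebra built from the centrally extended preprojective algebra of type $E_8$ of Etingof and Rains \cite{ER}, using a twisted form of Igusa's formula \cite{Igusa}. The resulting algebra is weakly symmetric but not symmetric. It does not decide the periodicity conjecture for symmetric algebras, nor the question of Herschend and Iyama, which is tied to the case of trivial extensions by \cite{CDIM}.

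\section{Twisted periodic algebras}

Throughout, $k=\mathbb{C}$ and $D=\mathrm{Hom}_k(-,k)$. Let $\Ga$ be a finite dimensional Frobenius algebra with Frobenius form $\lambda\colon\Ga\to k$. Its Nakayama automorphism $\nu$ is defined by $\lambda(xy)=\lambda(y\nu(x))$. For an automorphism $\theta$ of $\Ga$, we write ${}_\theta\Ga$ for the bimodule $\Ga$ with left action twisted by $\theta$. Then $D\Ga\cong{}_{\nu^{-1}}\Ga$, and ${}_\theta\Ga\cong\Ga$ if and only if $\theta$ is inner. For $l\in\Z$, we denote by $\Omega^l\Ga$ the $l$-th syzygy of $\Ga$ in the stable category of modules over $\Ga^e=\Ga\ot\Ga^{\mathrm{op}}$.

\begin{Def}\label{Defs}
Let $n\geq1$. The algebra $\Ga$ is {\em twisted $n$-periodic} with {\em twist} $\sigma$ if $\Omega^n\Ga\cong{}_\sigma\Ga$, and {\em periodic} if $\Omega^l\Ga\cong\Ga$ for some $l\neq0$. It is {\em stably fractionally Calabi-Yau} if $(D\Ga)^{\ot_\Ga p}\cong\Omega^l\Ga$ for some $p\neq0$ and some $l$. All these isomorphisms are taken in the stable category of $\Ga^e$-modules.
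\end{Def}

The Serre functor of the stable category of $\Ga$-modules is the composite of the syzygy functor with $-\ot_\Ga D\Ga$. So the last condition is the bimodule form of the fractional Calabi-Yau property; compare \cite{EuSchedler}.

\begin{Lem}\label{Criterion}
Let $\Ga$ be connected, not semisimple, and twisted $n$-periodic with twist $\sigma$. Suppose that $\sigma^j\nu^p$ is inner only for $j=p=0$. Then $\Ga$ is neither periodic nor stably fractionally Calabi-Yau.
\end{Lem}

\begin{proof}
Suppose that $(D\Ga)^{\ot_\Ga p}\cong\Omega^l\Ga$ stably. Taking $n$-th tensor powers, we obtain a stable isomorphism ${}_{\nu^{-np}}\Ga\cong{}_{\sigma^l}\Ga$. Both bimodules are indecomposable and not projective, so they are isomorphic. Hence $\sigma^l\nu^{np}$ is inner, and $p=l=0$.
\end{proof}

An object $c$ of a Hom-finite triangulated category $\TT$ with split idempotents is called $2\Z$-cluster tilting if
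\[
\mathrm{add}\,c=\{x\mid\TT(c,x[1])=0\}=\{x\mid\TT(x,c[1])=0\}
\]
and $(\mathrm{add}\,c)[2]=\mathrm{add}\,c$. We shall use the following part of the derived Auslander-Iyama correspondence.

\begin{Thm}\cite[Theorem A]{JM}\label{JassoMuro}
Let $\Ga$ be a basic twisted $4$-periodic algebra with twist $\sigma$. There are a Hom-finite algebraic triangulated category $\TT$ with split idempotents and a $2\Z$-cluster tilting object $c\in\TT$ such that $\TT(c,c)\cong\Ga$ as algebras and $\TT(c,c[-2])\cong{}_\sigma\Ga$ as bimodules.
\end{Thm}

\section{Deforming periodic resolutions}\label{Method}

In this section $\La=\La_0\oplus\dots\oplus\La_a$ is a finite dimensional graded algebra, and $R=\La_0$ is a product of copies of $k$. We make two assumptions.

\begin{itemize}
\item[(A1)] There is a linear form $\lambda\colon\La\to k$, vanishing outside $\La_a$, such that the bilinear form $\lambda(xy)$ is symmetric and non-degenerate.
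\item[(A2)] There is an exact sequence of graded bimodules
\begin{equation}\label{Period}
0\to\La z\to P_3\xrightarrow{\partial_3}P_2\xrightarrow{\partial_2}P_1\xrightarrow{\partial_1}P_0\xrightarrow{\partial_0}\La\to0 .
\end{equation}
Here $P_n=\La\ot_RW_n\ot_R\La$ for finite dimensional non-negatively graded $R$-bimodules $W_n$, and $\La z$ is a copy of the bimodule $\La$ whose central generator $z$ has degree $d$.
\end{itemize}

We write $|x|$ for the degree of a homogeneous element, and $E$ for the operator $x\mapsto|x|x$ on $\La$ or on any graded bimodule. A homogeneous derivation $\xi$ of $\La$ of degree $r$ will be called {\em special} if
\[
\xi(R)=0,\qquad \lambda\circ\xi=0,\qquad 2r>a .
\]
Because of the last condition, any expression in elements of $\La$ which involves two such derivations is zero.

We first lift derivations to \eqref{Period}. Such liftings were used by Su\'arez-\'Alvarez \cite{SA} to compute Gerstenhaber brackets. We construct them from a weak self-homotopy, by the recursion used for comparison morphisms in \cite[Chapter IX]{MacLane} and \cite[Section 2]{IIVZ}.

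\begin{Lem}\label{Lift}
Let $\xi$ be a derivation of degree $r$ with $\xi(R)=0$. There are operators of degree $r$ on the terms of \eqref{Period}, again denoted by $\xi$, which commute with the differentials and satisfy
\begin{equation}\label{Leibniz}
\xi(xvy)=\xi(x)vy+x\xi(v)y+xv\xi(y)
\end{equation}
for $x,y\in\La$. Moreover, $\xi(z)=fz$ for a central element $f\in\La_r$.
\end{Lem}

\begin{proof}
Put $P_{-1}=\La$ and $\partial_{-1}=0$. As $R^e$ is semisimple, the complex \eqref{Period} has a contracting homotopy $s_*$ consisting of $R$-bimodule maps of degree zero. Suppose that $\xi$ is defined on $P_{n-1}$. For $v\in W_n$ set
\[
\xi(v)=s_{n-1}\xi\partial_n(v).
\]
This is an $R$-bimodule map, so it extends to $P_n$ by \eqref{Leibniz}. By induction $\xi\partial_n(v)$ is a cycle, and therefore $\partial_n\xi(v)=\xi\partial_n(v)$. Thus $\xi$ commutes with $\partial_n$. In particular it preserves $\mathrm{Ker}\,\partial_3=\La z$, and $\xi(z)=fz$ with $f\in\La_r$. Applying $\xi$ to $xz=zx$ gives $xf=fx$.
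\end{proof}

Now fix special derivations $\xi_1,\xi_2$ of degrees $r_1,r_2$. Put $m_i=a-r_i$ and $\xi=\xi_1+\xi_2$, and let $f_1,f_2$ be the central elements given by Lemma \ref{Lift}. Denote by $\Ga$ the vector space $\La$ with the product
\begin{equation}\label{Star}
x*y=xy+\xi(x)E(y).
\end{equation}
For a single homogeneous derivation, this is the first order part of a deformation of the type considered by Coll, Gerstenhaber and Giaquinto \cite{CGG}. The cup product $\xi\smile E$ is a Hochschild cocycle, and the terms of the associator which are quadratic in $\xi$ vanish. So $\Ga$ is an associative algebra. The two actions of $R$ are unchanged, and $\La_+=\bigoplus_{n>0}\La_n$ is the radical of $\Ga$.

For the same reason of degree, if $D_i$ is any derivation of $\La$ of degree $r_i$, then $1+D_1+D_2$ is an automorphism of $\Ga$, and
\begin{equation}\label{Additive}
(1+D_1+D_2)(1+D_1'+D_2')=1+(D_1+D_1')+(D_2+D_2').
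\end{equation}

\begin{Prop}\label{Nakayama}
The form $\lambda$ is a Frobenius form on $\Ga$, with Nakayama automorphism
\[
\nu=1+m_1\xi_1+m_2\xi_2 .
\]
\end{Prop}

\begin{proof}
Let $x,y$ be homogeneous. Then $\lambda(x*y)$ is zero if $|x|+|y|>a$, and equals $\lambda(xy)$ if $|x|+|y|=a$. Hence the bilinear form $\lambda(x*y)$ is non-degenerate. Since $\lambda\circ\xi_i=0$, we have $\lambda(\xi_i(y)x)=-\lambda(y\xi_i(x))$, and this number vanishes unless $|x|+|y|=m_i$. Therefore
\[
\lambda(x*y)-\lambda(y*x)=\sum_i(|x|+|y|)\lambda(y\xi_i(x))=\sum_im_i\lambda(y\xi_i(x)).
\]
As $y*\xi_i(x)=y\xi_i(x)$, this says that $\lambda(x*y)=\lambda(y*\nu(x))$.
\end{proof}

\begin{Prop}\label{Twist}
The algebra $\Ga$ is twisted $4$-periodic with twist
\[
\sigma=1+(d\,\xi_1-f_1E)+(d\,\xi_2-f_2E).
\]
\end{Prop}

\begin{proof}
Let $B=k[\varepsilon_1,\varepsilon_2]$ with $|\varepsilon_i|=-r_i$, let $\nn=(\varepsilon_1,\varepsilon_2)$, and let $\ol B=B/\nn^2$. Extend $\xi_i$ and $E$ linearly over $B$. The formula
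\begin{equation}\label{Family}
x*y=xy+\sum_i\varepsilon_i\,\xi_i(x)E(y)
\end{equation}
makes $\La\ot B$ a graded $B$-algebra $\Ga_B$. It specializes to $\Ga$ at $\varepsilon_1=\varepsilon_2=1$. Put $\ol\Ga=\Ga_B/\nn^2\Ga_B$. All bimodules below are central over $B$.

1) {\em The resolution over $\ol B$.} Let $M$ be a term of \eqref{Period}. By Lemma \ref{Lift}, the operators $\xi_i$ and $E$ are derivations of the split square zero extension $\La\oplus M$. So \eqref{Family} is an associative product on $(\La\oplus M)\ot\ol B$. In other words, it makes $\ol M=M\ot\ol B$ a graded $\ol\Ga$-bimodule. The differentials commute with $\xi_i$ and $E$, so we obtain an exact sequence of graded $\ol\Ga$-bimodules
\begin{equation}\label{FirstOrder}
0\to\ol{\La z}\to\ol P_3\to\ol P_2\to\ol P_1\to\ol P_0\to\ol\Ga\to0 .
\end{equation}
In $\ol{\La z}$ we have, for $x\in\La$,
\[
x*z=xz+\sum_i\varepsilon_i\,d\,\xi_i(x)z,\qquad z*x=xz+\sum_i\varepsilon_if_iE(x)z .
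\]
Consequently,
\begin{equation}\label{Commute}
x*z=z*\Big(x+\sum_i\varepsilon_i\big(d\,\xi_i(x)-f_iE(x)\big)\Big).
\end{equation}

2) {\em The resolution over $B$.} Let
\[
\widetilde P_n=\Ga_B\ot_{R\ot B}(W_n\ot B)\ot_{R\ot B}\Ga_B ,
\]
which is a graded projective $\Ga_B$-bimodule. The map
\[
\widetilde P_n/\nn^2\widetilde P_n\to\ol P_n,\qquad x\ot v\ot y\mapsto x*v*y,
\]
is a map of finite free $\ol B$-modules which is the identity modulo $\nn$. So it is an isomorphism.

Let $\ol K_0=\ol\Ga,\ \ol K_1,\dots,\ol K_4=\ol{\La z}$ be the successive syzygies in \eqref{FirstOrder}, and put $K_0=\Ga_B$. Suppose that $K_n$ is a graded $\Ga_B$-bimodule, finite free over $B$, which reduces to $\ol K_n$ modulo $\nn^2$. The surjection $\ol P_n\to\ol K_n$ lifts to a graded map $\widetilde P_n\to K_n$. This map is surjective by the graded Nakayama lemma, and so it splits over $B$. Hence its kernel $K_{n+1}$ is finite free over $B$ and reduces to $\ol K_{n+1}$. After four steps we have an exact sequence
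\begin{equation}\label{Lifted}
0\to K_4\to\widetilde P_3\to\widetilde P_2\to\widetilde P_1\to\widetilde P_0\to\Ga_B\to0
\end{equation}
which splits over $B$.

3) {\em The twist.} Lift $z$ to an element $\tilde z\in K_4$ of degree $d$. The map $\Ga_B\to K_4$, $y\mapsto\tilde z*y$, is an isomorphism modulo $\nn$, hence an isomorphism. Thus $x*\tilde z=\tilde z*\tilde\sigma(x)$ for a graded $B$-algebra endomorphism $\tilde\sigma$ of $\Ga_B$, and $K_4\cong{}_{\tilde\sigma}\Ga_B$. Write $\tilde\sigma$ as a polynomial in $\varepsilon_1,\varepsilon_2$. The coefficient of a monomial in $\nn^2$ is an operator on $\La$ of degree greater than $a$, so it is zero. The other coefficients are given by \eqref{Commute}. It remains to set $\varepsilon_1=\varepsilon_2=1$ in \eqref{Lifted}.
\end{proof}

\begin{Rem}
Let $\Delta$ be Tradler's Batalin-Vilkovisky operator \cite{Tradler} on the Hochschild cochains of $\La$. The condition $\lambda\circ\xi=0$ means that $\Delta(\xi)=0$, and Proposition \ref{Nakayama} reads $\nu=1-\Delta(\xi\smile E)$. This interpretation is not needed below.
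\end{Rem}

\section{A periodic algebra of type $E_8$}\label{Algebra}

Let $Q$ be a quiver of type $E_8$. Its Coxeter number is $30$. Let $\ol Q$ be the double of $Q$, and put $\rho=\sum_{\alpha\in Q_1}(\alpha\alpha^*-\alpha^*\alpha)$. For $\mu\in k^{Q_0}$, the centrally extended preprojective algebra is
\[
\Pi=k\ol Q[t]\Big/\Big(\rho-t\sum_i\mu_ie_i\Big),
\]
where $t$ is a central variable.

\begin{Thm}[\cite{ER}, {\cite[Section 2]{ELR}}]\label{ERThm}
Let $\mu$ be generic, and grade $\Pi$ by giving the arrows degree $1$ and $t$ degree $2$. Then $\Pi$ is finite dimensional. There is a linear form $\mathrm{Tr}$ on $\Pi$, supported in degree $2\cdot30-4=56$, such that $\mathrm{Tr}(xy)$ is symmetric and non-degenerate.
\end{Thm}

Fix such a $\mu$ and adjoin a central fifth root of $t$:
\[
A=\Pi[w]/(w^5-t)=\Pi\oplus\Pi w\oplus\dots\oplus\Pi w^4 .
\]
From now on we use the grading
\[
|\alpha|=2,\qquad|\alpha^*|=3,\qquad|w|=1,\qquad |t|=5 .
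\]
Since $Q$ is a tree, a closed path in $\ol Q$ contains as many starred as unstarred arrows. So $e_i\Pi e_i$ is concentrated in degrees divisible by $5$, and $\mathrm{Tr}$ is supported in degree $140$. The form
\[
\lambda_A\Big(\sum_{j=0}^4x_jw^j\Big)=\mathrm{Tr}(x_4),\qquad x_j\in\Pi,
\]
shows that $A$ satisfies (A1) with $a=144$.

The periodicity of $\Pi$ is due to Eu \cite{Eu}. For $A$ we use the usual argument for self-injective Jacobian algebras; compare \cite{HI2}.

\begin{Prop}\label{PeriodA}
The algebra $A$ satisfies {\rm (A2)} with $d=150$.
\end{Prop}

\begin{proof}
Add to $\ol Q$ a loop $w_i$ at each vertex, and put $w=\sum_iw_i$. The potential
\[
w\rho-\tfrac16\sum_i\mu_iw_i^6
\]
is homogeneous of degree $6$. Its cyclic derivatives are $e_i\rho e_i-\mu_iw_i^5$, $\alpha^*w-w\alpha^*$ and $w\alpha-\alpha w$. So its Jacobian algebra is $A$.

Consider the standard complex of projective bimodules $P_3\to P_2\to P_1\to P_0$ attached to a potential \cite{Ginzburg,Bocklandt}. Here $W_0=A_0$, the space $W_1$ is spanned by the arrows, $W_2$ has one generator for each cyclic derivative, and $W_3$ is a copy of $A_0$ in degree $6$. As for any presentation of an algebra, the sequence
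\[
P_2\to P_1\to P_0\to A\to0
\]
is exact. The complex $P_*$ is self-dual: the functor $\mathrm{Hom}_{A^e}(-,A^e)$ interchanges $P_n$ and $P_{3-n}$, up to a shift of degrees by $6$. This functor is exact, because $A^e$ is self-injective. Therefore
\[
0\to\mathrm{Hom}_{A^e}(A,A^e)\to P_3\to P_2\to P_1
\]
is exact. As $A$ is symmetric, the first term is isomorphic to $A$. It is generated by $\sum b\ot b^*$, where $\{b\}$ and $\{b^*\}$ are homogeneous bases dual under $\lambda_A$. In $P_3$ this element has degree $144+6=150$.
\end{proof}

Let $H(q)$ be the matrix with entries $\sum_n\dim(e_iA_ne_j)q^n$.

\begin{Lem}\label{Det}
\[
\det H(q)=\frac{(1-q^5)(1-q^{30})(1-q^{50})(1-q^{75})(1-q^{150})^7}{(1-q)^8(1-q^{10})(1-q^{15})(1-q^{25})}.
\]
\end{Lem}

\begin{proof}
Let $N$ be the adjacency matrix of $Q$ and let $X=q^2N+q^3N^T$. The Hilbert matrices of $W_0,\dots,W_3$ are $1$, $q+X$, $q^5+qX$ and $q^6$. The sequence \eqref{Period} for $A$ splits as a sequence of right modules, so it stays exact after applying $-\ot_AA_0$. Taking Euler characteristics gives
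\[
H(q)\,(1-q)(1+q^5-X)=1-q^{150}.
\]
Since $Q$ is a tree, $\det(1+q^5-X)=\det\big((1-N)+s(1-N^T)\big)$ with $s=q^5$. This is the Coxeter polynomial of $E_8$, namely the cyclotomic polynomial
\[
\Phi_{30}(s)=\frac{(1-s^2)(1-s^3)(1-s^5)(1-s^{30})}{(1-s)(1-s^6)(1-s^{10})(1-s^{15})}.
\]
The formula follows.
\end{proof}

Let $\zeta$ be a primitive sixth root of unity, and let $G=\langle g\rangle$ be cyclic of order $6$. It acts on $A$, and on every graded $A$-bimodule, by $g(x)=\zeta^{|x|}x$. For the rest of the paper we put
\[
\La=A\rtimes G,\qquad R=\La_0=A_0\ot kG\cong k^{48}.
\]
Besides its grading by $\Z$, the algebra $\La=\bigoplus_{h\in G}Ah$ is graded by $G$. We refer to the degree for this second grading as the {\em $G$-degree}.

\begin{Lem}\label{Skew}
The algebra $\La$ is connected and satisfies {\rm (A1)} and {\rm (A2)} with $a=144$ and $d=150$. Every central element of $\La$ of degree $30$ belongs to $A$.
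\end{Lem}

\begin{proof}
The element $we_i$ links the six primitive idempotents of $e_i\ot kG$ cyclically, and the arrows of $Q$ link the different vertices $i$. So $\La$ is connected.

As $6$ divides $144$, the form $\lambda_A$ is $G$-invariant. Hence $\lambda(\sum_hx_hh)=\lambda_A(x_1)$ satisfies (A1). Now tensor the sequence of Proposition \ref{PeriodA} with $kG$. We get an exact sequence of $\La$-bimodules with middle terms $\La\ot_R(W_n\ot kG)\ot_R\La$. As $6$ divides $150$, the generator $z$ commutes with $G$. This proves (A2).

Let $\sum_hc_hh$ be central of degree $30$. Then each $c_hh$ is central. It commutes with the $e_i$, so $c_h\in\bigoplus_ie_iAe_i$. The degrees occurring in $e_i\Pi e_iw^j$ are congruent to $j$ modulo $5$, and therefore $c_h\in\Pi$. If $h\neq1$, then commutation with $w$ gives $c_hw=0$, whence $c_h=0$.
\end{proof}

\section{Special derivations of $\La$}\label{Derivations}

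For an $R$-bimodule $M$, put $M_\natural=M/[R,M]$. Consider Connes' complex
\[
C_n=\big(\La_+^{\ot_R(n+1)}\big)_\natural\big/(1-\tau),\qquad
\tau(x_0\ot\dots\ot x_n)=(-1)^nx_n\ot x_0\ot\dots\ot x_{n-1},
\]
with the Hochschild differential. As $R$ is separable and $k$ has characteristic zero, its homology $HC_n$ is the part of positive degree of the cyclic homology of $\La$. In positive degrees we have Connes' exact sequence
\[
\cdots\to HC_{n+2}\to HC_n\to HH_{n+1}(\La)\to\cdots;
\]
see \cite[Chapter 2]{Loday} and \cite{Kadison,Igusa}. The complex $C_*$ is graded by $\Z\times G$. We write $HC_n(m,h)$ for the component of $HC_n$ of degree $m$ and $G$-degree $h$.

\begin{Lem}\label{Vanish}
$HC_n(m,h)=0$ for $n\geq3$ and $0<m<150$.
\end{Lem}

\begin{proof}
Splicing copies of \eqref{Period} gives a projective resolution of $\La$ in which $P_n$ is generated in degrees at least $150$ for $n\geq4$. So $HH_{n+1}(\La)$ vanishes in degree $m$ for $n\geq3$. In this degree the map $HC_{n+2}\to HC_n$ is thus surjective for all $n\geq3$. But $C_n$ vanishes in degree $m$ for $n\geq m$.
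\end{proof}

The next lemma is the twisted form of Igusa's formula \cite{Igusa} that we need.

\begin{Lem}\label{Euler}
Write $\det H(q)=\prod_{n\geq1}(1-q^n)^{b_n}$. For $h\in\{g,g^{-1}\}$ we have
\[
\sum_{n,m}(-1)^n\dim HC_n(m,h)\,q^m=-\sum_{6\mid n}b_n\frac{q^n}{1-q^n}.
\]
\end{Lem}

\begin{proof}
Choose homogeneous bases of the spaces $e_iA_+e_j$, and view their elements as the arrows of a graded quiver. Let $h$ act in degree one by $\omega\in\{\zeta,\zeta^{-1}\}$. The component of $(\La_+^{\ot_R(n+1)})_\natural$ of degree $m$ and $G$-degree $h$ is zero unless $6\mid m$. If $6\mid m$, it has a basis consisting of the elements $x_0\ot\dots\ot x_nh$, where $x_0\cdots x_n$ is a closed path of degree $m$. The operator $\tau$ rotates this path and multiplies it by $(-1)^n\omega^{-|x_n|}$.

Up to rotation, a closed path is uniquely a power $\gamma^j$ of a primitive one. Let $\gamma$ have length $\ell$ and degree $e$. Then $\tau^\ell$ multiplies the corresponding element by $(-1)^{\ell(\ell j-1)}\omega^{-e}$. The orbit of $\gamma^j$ contributes one basis vector to $C_{\ell j-1}$ if this scalar is $1$, and nothing otherwise. So the orbit contributes exactly in the following cases, in each of which $6\mid ej$:
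\begin{itemize}
\item $\ell$ is even and $6\mid e$;
\item $\ell$ and $j$ are odd and $6\mid e$;
\item $\ell$ is odd, $j$ is even and $e\equiv3\pmod 6$.
\end{itemize}
The homological degree $\ell j-1$ is even in the second case and odd in the other two.

Let $L\colon1+q\Z[[q]]\to q\Z[[q]]$ be the continuous homomorphism from the multiplicative to the additive group with
\[
L(1-q^n)=\begin{cases}-q^n/(1-q^n),&\mbox{if $6\mid n$,}\\0,&\mbox{otherwise.}\end{cases}
\]
Using $1+q^e=(1-q^{2e})/(1-q^e)$, we see from the list that the powers of $\gamma$ contribute $L(1-(-1)^\ell q^e)$ to the Euler characteristic of $C_*$.

On the other hand, $H(q)=1+J(q)$, where $J(q)$ is the weighted adjacency matrix of our quiver. The Euler product for the zeta function of a quiver gives
\[
\det(1+J(q))=\prod_\gamma\big(1-(-1)^{\ell(\gamma)}q^{e(\gamma)}\big),
\]
where $\gamma$ runs over the primitive closed paths up to rotation. Hence the Euler characteristic is $L(\det H(q))$.
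\end{proof}

\begin{Prop}\label{Exist}
The algebra $\La$ has special derivations $\xi_1$ and $\xi_2$, neither of them inner, such that $\xi_1$ has degree $84$ and $G$-degree $g$, and $\xi_2$ has degree $114$ and $G$-degree $g^{-1}$.
\end{Prop}

\begin{proof}
By Lemma \ref{Det}, the only non-zero $b_n$ with $6\mid n$ are $b_{30}=1$ and $b_{150}=7$. Let $m\in\{30,60\}$ and $h\in\{g,g^{-1}\}$. Lemmas \ref{Vanish} and \ref{Euler} give
\[
\dim HC_0(m,h)-\dim HC_1(m,h)+\dim HC_2(m,h)=-1 .
\]
So $HC_1(m,h)\neq0$. Choose a cocycle $\varphi\colon C_1\to k$, supported in degree $m$ and $G$-degree $h$, which is not a coboundary. Regard it as a bilinear form on $\La$ which vanishes when one argument lies in $R$. Then
\[
\varphi(x,y)=-\varphi(y,x),\qquad\varphi(xy,u)=\varphi(x,yu)+\varphi(y,ux)
\]
for all $x,y,u\in\La$. Define $\xi$ by $\lambda(\xi(x)y)=\varphi(x,y)$. The second identity says that $\xi$ is a derivation. It has degree $144-m>72$ and $G$-degree $h^{-1}$. Taking $x\in R$ shows that $\xi(R)=0$, and taking $y=1$ shows that $\lambda\circ\xi=0$. Thus $\xi$ is special.

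Suppose that $\xi(x)=cx-xc$. Then $c$ commutes with $R$, so $x\mapsto\lambda(cx)$ is a linear form on $C_0$. Its coboundary is $\lambda(c(xy-yx))=\varphi(x,y)$, which contradicts the choice of $\varphi$. So $\xi$ is not inner. The choices $(m,h)=(60,g^{-1})$ and $(m,h)=(30,g)$ give $\xi_1$ and $\xi_2$.
\end{proof}

\section{Independence of $\sigma$ and $\nu$}

Let $\Ga$ be the algebra \eqref{Star} defined by the derivations of Proposition \ref{Exist}. In the notation of Section \ref{Method} we have
\[
a=144,\qquad d=150,\qquad(r_1,r_2)=(84,114),\qquad(m_1,m_2)=(60,30).
\]
An outer derivation of $\La$ can give rise to an inner automorphism of $\Ga$. The next lemma controls this, and it is the reason for choosing $\xi_1$ and $\xi_2$ of different $G$-degrees.

\begin{Lem}\label{Inner}
Let $D_1,D_2$ be derivations of $\La$ of degrees $84$ and $114$. Suppose that $\theta=1+D_1+D_2$ is an inner automorphism of $\Ga$. Then $D_1$ is an inner derivation of $\La$, and so is the component of $D_2$ of $G$-degree $g^{-1}$.
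\end{Lem}

\begin{proof}
Let $u=\sum_nu_n$, with $u_n\in\La_n$, be a unit of $\Ga$ such that $x*u=u*\theta(x)$ for all $x$. In terms of the product of $\La$, this equation is
\[
xu-ux=u\,(D_1+D_2)(x)+\xi(u)E(x)-\xi(x)E(u).
\]
Take $x$ homogeneous and compare the components of degree $|x|+n$.

For $n<84$ we find that $u_n$ is central in $\La$. As $\La$ is connected and $u$ is a unit, $u_0$ is a non-zero scalar, and we may assume that $u_0=1$. Put $c=u_{30}$. By Lemma \ref{Skew} we have $c\in A$.

For $n=84$ we get $xu_{84}-u_{84}x=D_1(x)$, which is the first assertion.

For $n=114$ we get
\[
xu_{114}-u_{114}x=D_2(x)+cD_1(x)+\xi_1(c)E(x)-30\,\xi_1(x)c .
\]
The derivation $cD_1$ is inner, since $c$ is central. The last two terms are operators of $G$-degree $g$, since $c\in A$. Homogeneous components of inner derivations are inner, and $g\neq g^{-1}$. The second assertion follows.
\end{proof}

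\begin{Lem}\label{Coefficient}
Let $i\in\{1,2\}$, let $\kappa\in k$, and let $f\in\La_{r_i}$ be central. If the derivation $\kappa\xi_i+fE$ of $\La$ is inner, then $\kappa=0$.
\end{Lem}

\begin{proof}
The form $\lambda$ vanishes on the image of $\xi_i$ and on the image of every inner derivation. So $m_i\lambda(fx)=0$ for all $x\in\La_{m_i}$, and $f=0$ by (A1). Since $\xi_i$ is not inner, $\kappa=0$.
\end{proof}

We can now prove the main result.

\begin{Thm}\label{Main}
The algebra $\Ga$ is a basic, connected, weakly symmetric algebra over $\mathbb{C}$ with $48$ simple modules. It has the following properties:\\
$1)$ $\Ga$ is twisted $4$-periodic, and $\Omega^4S\cong S$ for every simple $\Ga$-module $S$;\\
$2)$ its twist $\sigma$ and its Nakayama automorphism $\nu$ generate a subgroup of $\mathrm{Out}(\Ga)$ isomorphic to $\Z^2$;\\
$3)$ $\Ga$ is neither periodic nor stably fractionally Calabi-Yau.
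\end{Thm}

\begin{proof}
We have $\Ga/\mathrm{rad}\,\Ga=R\cong k^{48}$, and $\Ga=\La$ as $R$-bimodules. So $\Ga$ is basic, connected and not semisimple. The automorphisms $\nu$ and $\sigma$ are given by Propositions \ref{Nakayama} and \ref{Twist}, and both are the identity on $R$. Hence $\Ga$ is weakly symmetric, and 1) holds.

By \eqref{Additive}, the automorphisms $\sigma$ and $\nu$ commute, and $\sigma^j\nu^p=1+D_1+D_2$ with
\[
D_1=(150j+60p)\,\xi_1-jf_1E,\qquad D_2=(150j+30p)\,\xi_2-jf_2E .
\]
Let $f_2'$ be the component of $f_2$ of $G$-degree $g^{-1}$; it is central. Suppose that $\sigma^j\nu^p$ is inner. By Lemma \ref{Inner}, the derivations
\[
(150j+60p)\,\xi_1-jf_1E\qquad\mbox{and}\qquad(150j+30p)\,\xi_2-jf_2'E
\]
of $\La$ are inner. Lemma \ref{Coefficient} gives $150j+60p=0$ and $150j+30p=0$, so $j=p=0$. This proves 2), and 3) follows from Lemma \ref{Criterion}.
\end{proof}

Property 3) is a statement about bimodules. For the category of Theorem \ref{JassoMuro}, the fractional Calabi-Yau property fails already for $k$-linear functors.

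\begin{Cor}\label{Triang}
There is a Hom-finite algebraic triangulated category $\TT$ over $\mathbb{C}$, with split idempotents and a $2\Z$-cluster tilting object, which is not fractionally Calabi-Yau. That is, $\TT$ has no Serre functor $\mathbb{S}$ for which there is an isomorphism of $k$-linear functors $\mathbb{S}^p\cong[l]$ with $p\neq0$.
\end{Cor}

\begin{proof}
Apply Theorem \ref{JassoMuro} to $\Ga$ and $\sigma$, and suppose that $\mathbb{S}^p\cong[l]$. We have $\TT(c,\mathbb{S}c[1])\cong D\TT(c[1],c)=0$, so $\mathbb{S}c\in\mathrm{add}\,c$. As $c$ is basic, $\mathbb{S}c\cong c$.

An autoequivalence $F$ of $\mathrm{add}\,c$ defines an invertible $\Ga$-bimodule $\TT(c,Fc)$, and composition of functors corresponds to the tensor product of bimodules. The functor $\mathbb{S}$ gives $D\Ga\cong{}_{\nu^{-1}}\Ga$, and $[-2]$ gives ${}_\sigma\Ga$. So the isomorphism $\mathbb{S}^{2p}\cong[2l]$ shows that $\sigma^{l}\nu^{-2p}$ is inner. By Theorem \ref{Main}, $p=0$.
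\end{proof}

\end{document}
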